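\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\epsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tto}{\rightrightarrows}

\title{Integrating Spencer operators with the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The symmetries of a system of PDEs can be recorded in two ways: globally, by
the Cartan form on a groupoid of jets, or infinitesimally, by the Spencer
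operator on its Lie algebroid. In her thesis \cite{Salazar}, and in joint work
with Crainic and Struchiner \cite{CSS}, Salazar showed that the passage from one
to the other works for every multiplicative form with coefficients in a
representation. The same theorem produces the symplectic groupoids of Poisson
geometry and the contact groupoids of Jacobi geometry. It reads as follows
(the definitions are recalled in section~\ref{sec:prelim}).

\begin{maintheorem}\label{t1}
Let $\G\tto M$ be a Lie groupoid with Lie algebroid $A$, let $E$ be a
representation of $\G$, and let $k\geq 0$. If $\theta\in\Omega^k(\G,t^*E)$ is
multiplicative, then
\begin{equation}\label{eq:formula}
D_\theta(\al)_x=\frac{d}{d\eps}\Big|_{\eps=0}
\phi^\eps_\al(x)^{-1}\cdot\big((\phi^\eps_\al)^*\theta\big)_x,
\qquad
l_\theta(\al)=u^*(i_{\al^r}\theta)
\end{equation}
is an $E$-valued $k$-Spencer operator on $A$. When $\G$ is $s$-simply connected,
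every $E$-valued $k$-Spencer operator on $A$ comes from exactly one
multiplicative form.
\end{maintheorem}

The purpose of this paper is to give an elementary proof. It uses the
commutation rules for contractions and Lie derivatives, the Poincar\'e lemma for
$1$-forms on a ball, and the fact that a covering of a simply connected manifold
is trivial. It treats all $k$ and all $E$ at once, and $\G$ need not be
Hausdorff.

A Spencer operator $(D,l)$ prescribes the contractions and the Lie derivatives
of the form to be found, along all right invariant vector fields. We first
choose \emph{any} form with the correct contractions, which is linear algebra.
The error in its Lie derivatives turns out to be an ordinary closed $1$-form on
each fiber $s^{-1}(x)$, with values in the fixed vector space
$\wedge^kT_x^*M\otimes E_x$. Adding a primitive removes the error.

\medskip

Let us place this argument in the literature. After the case of closed
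$2$-forms was settled in \cite{BCWZ}, three methods were developed. Each of them
first translates the problem into another one.

The proof in \cite{Salazar,CSS} turns $\theta$ into a cocycle on the jet
groupoid $J^1\G$, lifts it to the $s$-simply connected cover of $J^1\G$, and
applies Lie's second theorem there. One must then rebuild a form from the
cocycle and verify that it is well defined and multiplicative.

Bursztyn and Cabrera \cite{BC}, for trivial coefficients, view $\theta$ as a
cocycle on the groupoid $T\G\oplus\dots\oplus T\G$. This was extended to tensors
by Bursztyn and Drummond \cite{BD}, and to coefficients in VB-groupoids by
Drummond and Egea \cite{DE}, whose theorem contains Theorem~\ref{t1}. Here the
work lies in describing the Lie algebroid of the large groupoid, matching its
cocycles with Spencer operators, and showing that the integrated cocycle is
multilinear and skew-symmetric. The local integral formula of Cabrera,
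M\u{a}rcu\c{t} and Salazar \cite{CMS} is proved through the same dictionary;
see \cite{FZ} for the passage from local to global forms.

Finally, Theorem~\ref{t1} follows from the van Est theorem for the Weil complex,
due to Arias Abad and Crainic \cite{AC} for trivial coefficients and to Cabrera
and Drummond \cite{CD} in general; see also Li-Bland and Meinrenken \cite{LM}.

The last two methods prove more than Theorem~\ref{t1}, and we borrow an idea
from each. The description of multiplicative forms by contractions and Lie
derivatives (proposition~\ref{prop:system}) is, for trivial coefficients,
contained in \cite[Theorem~3.11]{BD}; we give a direct proof. The principle that
integration comes down to exactness along the $s$-fibers is that of van Est,
brought to groupoids by Crainic \cite{Crainic}. Our argument can be read as the
lowest step of the diagram chase in \cite{Crainic,AC,LM}, done by hand. What we
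add is the direct solution of the equations (propositions~\ref{prop:local}
and~\ref{prop:global}). With it, the proof of Theorem~\ref{t1} needs no
auxiliary groupoid or algebroid, no Weil complex, and no appeal to Lie's second
theorem.

\subsection*{Description of the sections}

\noindent\underline{\textbf{Section 1: preliminaries.}} We fix the notation and
prove two lemmas of calculus, in which groupoids play no role.

\medskip
\noindent\underline{\textbf{Section 2: integrating Spencer operators.}} This is
the proof of Theorem~\ref{t1}. It also shows what the obstruction is when the
$s$-fibers are only connected.

\medskip
\noindent\underline{\textbf{Section 3: the dual picture.}} For completeness we
deduce the version for distributions, on which the theory of Pfaffian groupoids
in \cite{Salazar} rests. This too is done without jets.

\begin{maintheorem}\label{t2}
On an $s$-simply connected Lie groupoid $\G$, multiplicative distributions
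$\cH\subset T\G$ are in bijection with pairs $(\g,D)$, where $\g\subset A$ is a
subbundle and $D$ is a Spencer operator relative to $A\to A/\g$. Explicitly,
\[
\g=\cH\cap A,\qquad D(\al)(X)=[\tilde X,\al^r]\big|_M \bmod \g,
\]
where $\tilde X$ is any (local) section of $\cH$ which is $s$-projectable to $X$
and extends $u_*X$. The distribution $\cH$ is of Pfaffian type exactly when $\g$
is a Lie subalgebroid.
\end{maintheorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Forms along a submersion}

Let $\pi:P\to N$ be a submersion and let $V\to N$ be a vector bundle. In a local
frame pulled back from $N$, an element of $\Omega^k(P,\pi^*V)$ is a tuple of
ordinary forms. If the vector field $X$ is vertical, i.e.\ tangent to the fibers
of $\pi$, we define $L_X$ componentwise. This does not depend on the frame,
because $X$ kills the transition functions. For vertical $X,Y$ and a function
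$f$ on $P$, the usual rules hold:
\begin{equation}\label{eq:cartan}
\begin{aligned}
L_{fX}&=fL_X+df\wedge i_X, &\qquad L_{[X,Y]}&=L_XL_Y-L_YL_X,\\
i_{[X,Y]}&=L_Xi_Y-i_YL_X, & i_Xi_Y&=-i_Yi_X.
\end{aligned}
\end{equation}
A form is \textbf{horizontal} if its contraction with every vertical vector is
zero. Forms of negative degree are zero by convention.

\begin{lemma}\label{lem:horizontal}
Let $W=\wedge^kT^*N\otimes V$.
\begin{enumerate}
\item[(a)] Horizontal forms in $\Omega^k(P,\pi^*V)$ are the same as sections of
$\pi^*W$. Such a section restricts to a function $\pi^{-1}(y)\to W_y$ on each
fiber, and $L_X$ acts as the ordinary derivative of this function along $X$.
\item[(b)] Suppose that $\pi$ has connected fibers and a section $\sigma$. If
$i_X\xi=0$ and $L_X\xi=0$ for a family of vertical vector fields $X$ spanning
$\ker d\pi$ at every point, then $\xi=\pi^*\sigma^*\xi$.
\end{enumerate}
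\end{lemma}

\begin{proof}
An alternating map on $T_pP$ that is killed by $\ker d_p\pi$ descends to
$T_{\pi(p)}N$. Hence a horizontal form is locally $\sum_jf_j\,\pi^*w_j$, with
$(w_j)$ a frame of $W$. As $L_X\pi^*w_j=0$, its Lie derivative is
$\sum_jX(f_j)\,\pi^*w_j$. This proves (a). In (b), $\xi$ is therefore a section
of $\pi^*W$ that is constant on each fiber, and the constant is read off at
$\sigma$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $X_1,\dots,X_n$ be vector fields and $\nu^1,\dots,\nu^n$ be $1$-forms with
$\nu^j(X_a)=\delta^j_a$. Let $\lambda_1,\dots,\lambda_n$ be $(k-1)$-forms with
values in a vector bundle, such that $i_{X_a}\lambda_b=-i_{X_b}\lambda_a$ for
all $a,b$. Then there is a $k$-form $\xi$ with $i_{X_a}\xi=\lambda_a$ for all
$a$.
\end{lemma}

\begin{proof}
Start from $\xi=0$, and suppose inductively that $i_{X_a}\xi=\lambda_a$ for
$a<j$. Put $\kappa=\lambda_j-i_{X_j}\xi$. Then $i_{X_j}\kappa=0$, and
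$i_{X_a}\kappa=i_{X_a}\lambda_j+i_{X_j}\lambda_a=0$ for $a<j$. So
$\xi+\nu^j\wedge\kappa$ has the required contractions for all $a\leq j$.
\end{proof}

\subsection{Multiplicative forms and Spencer operators}

We keep the conventions of \cite{Salazar}. A Lie groupoid $\G\tto M$ has source
$s$, target $t$, unit map $u(x)=1_x$, and multiplication $m(g,h)=gh$, defined on
$\G_2=\{(g,h):s(g)=t(h)\}$. The base and the $s$-fibers are Hausdorff, but $\G$
need not be. It is \textbf{$s$-connected} if the $s$-fibers are connected, and
\textbf{$s$-simply connected} if they are also simply connected.

The Lie algebroid of $\G$ is $A=\ker ds|_M$, with anchor $\rho=dt|_A$. Each
$\al\in\Gamma(A)$ extends to a right invariant vector field $\al^r$, which is
$t$-related to $\rho(\al)$. These vector fields span $\ker ds$, and
\[
[\al,\be]^r=[\al^r,\be^r],\qquad (f\al)^r=(t^*f)\,\al^r .
\]
We write $\phi^\eps_\al$ for the restriction of the flow of $\al^r$ to the
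units. The whole flow is then $g\mapsto\phi^\eps_\al(t(g))\,g$.

A representation of $\G$ is a vector bundle $E\to M$ with a smooth linear action
$g:E_{s(g)}\to E_{t(g)}$. It induces a representation of $A$, i.e.\ a flat
$A$-connection, and with it an operator $L_\al$ on $\Omega^\bullet(M,E)$:
\[
\nabla_\al e\,(x)=\frac{d}{d\eps}\Big|_{\eps=0}
\phi^\eps_\al(x)^{-1}\cdot e\big(t(\phi^\eps_\al(x))\big),
\qquad
L_\al(\mu\otimes e)=L_{\rho(\al)}\mu\otimes e+\mu\otimes\nabla_\al e .
\]

\begin{definition}
A form $\theta\in\Omega^k(\G,t^*E)$ is \textbf{multiplicative} if
$m^*\theta=\pr_1^*\theta+g\cdot\pr_2^*\theta$ at every $(g,h)\in\G_2$.
\end{definition}

\begin{definition}
An \textbf{$E$-valued $k$-Spencer operator} on $A$ is a pair $(D,l)$, with
$D:\Gamma(A)\to\Omega^k(M,E)$ an $\mathbb{R}$-linear map and
$l:A\to\wedge^{k-1}T^*M\otimes E$ a vector bundle map, such that for
$\al,\be\in\Gamma(A)$ and $f\in C^\infty(M)$
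\begin{align}
D(f\al)&=fD(\al)+df\wedge l(\al),\tag{S0}\label{S0}\\
D([\al,\be])&=L_\al D(\be)-L_\be D(\al),\tag{S1}\label{S1}\\
l([\al,\be])&=L_\al l(\be)-i_{\rho(\be)}D(\al),\tag{S2}\label{S2}\\
i_{\rho(\al)}l(\be)&=-i_{\rho(\be)}l(\al).\tag{S3}\label{S3}
\end{align}
\end{definition}

\section{Integrating Spencer operators; Theorem 1}

\subsection{The plan of the proof}

The axioms \eqref{S0}--\eqref{S3} mirror the four rules \eqref{eq:cartan}. To
exploit this we move the coefficients to the source, so that the calculus of
section~\ref{sec:prelim} applies to $s:\G\to M$. That is, we replace
$\theta\in\Omega^k(\G,t^*E)$ by
\[
\omega\in\Omega^k(\G,s^*E),\qquad \omega_g=g^{-1}\cdot\theta_g .
\]
Multiplicativity and the formulas \eqref{eq:formula} become
\begin{gather}
m^*\omega-h^{-1}\cdot\pr_1^*\omega=\pr_2^*\omega
\qquad\text{at every }(g,h)\in\G_2,\label{eq:mult}\\
D_\theta(\al)=u^*L_{\al^r}\omega,\qquad
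l_\theta(\al)=u^*i_{\al^r}\omega.\label{eq:Dl}
\end{gather}
For $\eta\in\Omega^\bullet(M,E)$, define $\eta^r\in\Omega^\bullet(\G,s^*E)$ by
$\eta^r_g=g^{-1}\cdot(t^*\eta)_g$. Given $D$ and $l$, we consider the following
system of equations for $\omega$:
\begin{equation}\tag{$*$}\label{star}
i_{\al^r}\omega=l(\al)^r,\qquad
L_{\al^r}\omega=D(\al)^r\quad\text{for all }\al\in\Gamma(A),\qquad
u^*\omega=0 .
\end{equation}
We show in turn that this system expresses multiplicativity, that its first two
equations can be solved locally, and that the local solutions can be glued.

\subsection{From multiplicative forms to a system of equations}

\begin{lemma}\label{lem:r}
For $\eta\in\Omega^\bullet(M,E)$, $\mu\in\Omega^\bullet(M)$ and
$\al\in\Gamma(A)$,
\[
u^*\eta^r=\eta,\qquad
(\mu\wedge\eta)^r=t^*\mu\wedge\eta^r,\qquad
i_{\al^r}\eta^r=(i_{\rho(\al)}\eta)^r,\qquad
L_{\al^r}\eta^r=(L_\al\eta)^r .
\]
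\end{lemma}

\begin{proof}
The first two identities are immediate, and the third holds because $\al^r$ is
$t$-related to $\rho(\al)$. For the same reason
$L_{\al^r}t^*\mu=t^*L_{\rho(\al)}\mu$, so it suffices to prove the fourth for
$\eta=e\in\Gamma(E)$. The integral curve of $\al^r$ through $g$ is $a_\eps g$,
with $a_\eps=\phi^\eps_\al(t(g))$. Along it,
$e^r(a_\eps g)=g^{-1}\cdot a_\eps^{-1}\cdot e(t(a_\eps))$, whose derivative at
$\eps=0$ is $(\nabla_\al e)^r(g)$.
\end{proof}

\begin{proposition}\label{prop:system}
If $\theta$ is multiplicative, then $\omega$ solves \eqref{star} for
$(D,l)=(D_\theta,l_\theta)$. Conversely, if $\G$ is $s$-connected and $\omega$
solves \eqref{star} for some $(D,l)$, then $\theta$ is multiplicative and
$(D_\theta,l_\theta)=(D,l)$.
\end{proposition}

\begin{proof}
Consider the submersion $\pr_2:\G_2\to\G$. Its fibers are copies of $s$-fibers,
it has the section $\sigma(h)=(1_{t(h)},h)$, and its vertical bundle is spanned
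by the vector fields $\hat\al=(\al^r,0)$. For $\xi\in\Omega^\bullet(\G,s^*E)$
put
\[
\Delta\xi=m^*\xi-h^{-1}\cdot\pr_1^*\xi\ \in\
\Omega^\bullet\big(\G_2,\pr_2^*(s^*E)\big),
\]
so that \eqref{eq:mult} reads $\Delta\omega=\pr_2^*\omega$. From
$t\circ m=t\circ\pr_1$, $m\circ\sigma=\mathrm{id}$ and
$\pr_1\circ\sigma=u\circ t$ we get
\begin{equation}\label{eq:Delta1}
\Delta(\eta^r)=0,\qquad \sigma^*\Delta\xi=\xi-(u^*\xi)^r .
\end{equation}
The vector field $\hat\al$ is related to $\al^r$ both by $m$ and by $\pr_1$. In
local frames of $E$, the factor $h^{-1}$ is a matrix of functions of $h$ alone,
and $\hat\al$ kills such functions. Therefore
\begin{equation}\label{eq:Delta2}
i_{\hat\al}\Delta\xi=\Delta(i_{\al^r}\xi),\qquad
L_{\hat\al}\Delta\xi=\Delta(L_{\al^r}\xi).
\end{equation}

Suppose that $\Delta\omega=\pr_2^*\omega$. Applying $\sigma^*$ gives
$(u^*\omega)^r=0$, so $u^*\omega=0$. Since $i_{\hat\al}$ and $L_{\hat\al}$ kill
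$\pr_2^*\omega$, \eqref{eq:Delta2} gives $\Delta\xi=0$ for
$\xi=i_{\al^r}\omega$ and for $\xi=L_{\al^r}\omega$. By \eqref{eq:Delta1}, both
forms satisfy $\xi=(u^*\xi)^r$. In view of \eqref{eq:Dl}, this is \eqref{star}.

Conversely, suppose that \eqref{star} holds. By \eqref{eq:Delta2} and
\eqref{eq:Delta1}, all $i_{\hat\al}$ and $L_{\hat\al}$ kill $\Delta\omega$.
Lemma~\ref{lem:horizontal}(b) and $u^*\omega=0$ give
$\Delta\omega=\pr_2^*\sigma^*\Delta\omega=\pr_2^*\omega$. Pulling \eqref{star}
back by $u$ gives $(D_\theta,l_\theta)=(D,l)$.
\end{proof}

\subsection{Solving the system locally}

Fix a Spencer operator $(D,l)$ and put $W=\wedge^kT^*M\otimes E$. A
\textbf{local solution} is a form on an open subset of $\G$ satisfying the first
two equations of \eqref{star}. A \textbf{box} is an open set $U\subset\G$ with a
diffeomorphism $U\cong s(U)\times B$ that turns $s$ into the first projection,
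where $B\subset\mathbb{R}^n$ is the open unit ball. Since $s$ is a submersion,
every point lies in arbitrarily small boxes.

\begin{proposition}\label{prop:local}
Every point of $\G$ lies in a box which carries a local solution.
\end{proposition}

\begin{proof}
Choose $\al_1,\dots,\al_n\in\Gamma(A)$ and a box $U$ around the point, such that
on $U$ the $\al_a^r$ form a frame of $\ker ds$ and admit dual $1$-forms $\nu^j$.
By \eqref{S3} and lemma~\ref{lem:r}, we may apply lemma~\ref{lem:linear} to
$X_a=\al_a^r$ and $\lambda_a=l(\al_a)^r$. We obtain
$\omega_0\in\Omega^k(U,s^*E)$ with
\begin{equation}\label{eq:omega0}
i_{\al^r}\omega_0=l(\al)^r
\end{equation}
for $\al=\al_1,\dots,\al_n$, and hence, by pointwise linearity, for all $\al$.
Consider the error in the second equation,
\[
c(\al)=D(\al)^r-L_{\al^r}\omega_0 .
\]
Using \eqref{eq:cartan}, \eqref{eq:omega0} and lemma~\ref{lem:r}, we find
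\begin{align*}
i_{\be^r}c(\al)
&=\big(i_{\rho(\be)}D(\al)-L_\al l(\be)+l([\al,\be])\big)^r,\\
c(f\al)-(t^*f)\,c(\al)
&=\big(D(f\al)-fD(\al)-df\wedge l(\al)\big)^r,\\
L_{\al^r}c(\be)-L_{\be^r}c(\al)-c([\al,\be])
&=\big(L_\al D(\be)-L_\be D(\al)-D([\al,\be])\big)^r .
\end{align*}
The right hand sides vanish, by \eqref{S2}, \eqref{S0} and \eqref{S1}
respectively.

The first line says that $c(\al)$ is horizontal, i.e.\ a section of $s^*W$. The
second says that its value at $g$ depends only on $\al_{t(g)}$, or equivalently
only on the vector $\al^r_g$. So $\al^r_g\mapsto c(\al)_g$ is a smooth family
of ordinary $1$-forms $c_x$ on the balls $U\cap s^{-1}(x)\cong B$, with values in
the vector spaces $W_x$. By lemma~\ref{lem:horizontal}(a), the left hand side of
the third line is $dc_x(\al^r,\be^r)$. Thus each $c_x$ is closed.

By the Poincar\'e lemma, $F(x,y)=\int_0^1(c_x)_{\tau y}(y)\,d\tau$ is a
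primitive of $c_x$ for each $x$, and it is smooth in $(x,y)$. Seen as a
horizontal $k$-form on $U$, it satisfies $i_{\al^r}F=0$ and
$L_{\al^r}F=c(\al)$. Hence $\omega_0+F$ is a local solution.
\end{proof}

\subsection{Gluing along the source fibers}

\begin{proposition}\label{prop:global}
If $\G$ is $s$-simply connected, then \eqref{star} has a solution on $\G$.
\end{proposition}

\begin{proof}
Cover $\G$ by boxes $U_i$ with local solutions $\omega_i$. On $U_i\cap U_j$, the
difference $\omega_i-\omega_j$ is killed by all $i_{\al^r}$ and $L_{\al^r}$. By
lemma~\ref{lem:horizontal}(a), it is a section of $s^*W$ that is locally
constant along the $s$-fibers.

Fix $x\in M$, put $S=s^{-1}(x)$, and give $W_x$ the discrete topology. Consider
the injections
\[
(U_i\cap S)\times W_x\longrightarrow\wedge^kT^*\G|_S\otimes E_x,\qquad
(g,w)\longmapsto(\omega_i)_g+(d_gs)^*w .
\]
On overlaps they differ by locally constant translations of $W_x$. They are
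therefore the local trivializations of a covering space $Q_x\to S$, the union of
their images. Since $s\circ u=\mathrm{id}$, exactly one point of $Q_x$ over
$1_x$ pulls back to zero under $u$. As $S$ is connected and simply connected,
there is a unique continuous section of $Q_x$ through that point.

Letting $x$ vary, we obtain a form $\omega$ on $\G$, not yet known to be smooth,
with $u^*\omega=0$. The $s$-fibers of a box are connected, so
\begin{equation}\label{eq:glue}
\omega=\omega_i+s^*\eta_i\quad\text{on }U_i
\end{equation}
for some section $\eta_i$ of $W$ over $s(U_i)$, also not yet known to be smooth.

By \eqref{eq:glue}, $\omega$ is smooth near a point $g\in U_i$ if and only if
$\eta_i$ is smooth near $s(g)$. So the set of points of $S$ near which $\omega$
is smooth (as a form on $\G$) either contains $U_i\cap S$ or is disjoint from
it. This set is thus open and closed in $S$. It contains $1_x$: if
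$1_x\in U_i$, then $\eta_i=-u^*\omega_i$ on the neighborhood $u^{-1}(U_i)$ of
$x$. Hence it is all of $S$, and $\omega$ and the $\eta_i$ are smooth. Finally,
$i_{\al^r}$ and $L_{\al^r}$ kill $s^*\eta_i$, so $\omega$ solves \eqref{star}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t1}]
Let $\theta$ be multiplicative, so that $\omega$ solves \eqref{star} for
$(D_\theta,l_\theta)$. Apply the four rules \eqref{eq:cartan} to $\omega$, with
$X=\al^r$, $Y=\be^r$ and the function $t^*f$, and pull back by $u$. By
\eqref{star} and lemma~\ref{lem:r}, the results are \eqref{S0}, \eqref{S1},
\eqref{S2} and \eqref{S3}, in this order. So $(D_\theta,l_\theta)$ is a Spencer
operator.

Now let $\G$ be $s$-simply connected and let $(D,l)$ be a Spencer operator. By
proposition~\ref{prop:system}, the multiplicative forms inducing $(D,l)$
correspond to the solutions of \eqref{star}. There is a solution by
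proposition~\ref{prop:global}. If $\xi$ is the difference of two solutions, then
$\xi=s^*u^*\xi=0$ by lemma~\ref{lem:horizontal}(b).
\end{proof}

\begin{remark}[A formula]
If $\G$ is Hausdorff and paracompact, a partition of unity gives a form
$\omega_0$ satisfying \eqref{eq:omega0} on all of $\G$. Then $c_x$ is a closed
$1$-form on the whole of $s^{-1}(x)$. The horizontal form $\omega-\omega_0$
restricts to a primitive of it, with value $-(u^*\omega_0)_x$ at $1_x$. So the
entire construction reduces to
\[
\omega_g=(\omega_0)_g+(d_gs)^*\Big(\int_{1_x}^{g}c_x-(u^*\omega_0)_x\Big),
\qquad x=s(g),
\]
where the integral is taken along any path in $s^{-1}(x)$.
\end{remark}

\begin{remark}[Periods]
Suppose that $\G$ is only $s$-connected. The covering $Q_x$ is principal with
group $W_x$, so its monodromy is a homomorphism
\[
\pi_1\big(s^{-1}(x),1_x\big)\longrightarrow\wedge^kT_x^*M\otimes E_x .
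\]
The Spencer operator comes from a multiplicative form if and only if all these
homomorphisms vanish. Indeed, their vanishing is all that the proof of
proposition~\ref{prop:global} needs. Conversely, a solution of \eqref{star}
gives a continuous section of every $Q_x$. In particular, the bijection of
Theorem~\ref{t1} holds as soon as the $s$-fibers are connected and have
$H^1(s^{-1}(x),\mathbb{R})=0$.
\end{remark}

\section{The dual picture; Theorem 2}

Throughout this section $k=1$. Given a subbundle $\g\subset A$, we put $E=A/\g$
and let $l:A\to E$ be the projection. We translate each side of
Theorem~\ref{t2} into the language of Theorem~\ref{t1}.

\subsection{Multiplicative distributions}

We write $X\cdot Y=dm(X,Y)$ for the product in the tangent groupoid
$T\G\tto TM$.

\begin{definition}
A subbundle $\cH\subset T\G$ is a \textbf{multiplicative distribution} if it is
a Lie subgroupoid of $T\G$ with base the whole of $TM$. It is of
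\textbf{Pfaffian type} if $\cH^s=\cH\cap\ker ds$ is involutive.
\end{definition}

For such an $\cH$ we have $\cH|_M=TM\oplus\g$, so $\g=\cH\cap A$ is a subbundle
of $A$. On $\ker ds$, right translation by $h$ is $v\mapsto v\cdot 0_h$, which
preserves $\cH$. Hence $\cH^s$ is spanned by the $\be^r$ with
$\be\in\Gamma(\g)$. Counting dimensions, $T\G=\cH+\ker ds$.

\begin{proposition}\label{prop:dual}
Fix $\g\subset A$. Consider the pairs formed by a representation of $\G$ on $E$
and a multiplicative form $\theta\in\Omega^1(\G,t^*E)$ with $l_\theta=l$. Taking
$\cH=\ker\theta$ is a bijection from these pairs to the multiplicative
distributions with $\cH\cap A=\g$.
\end{proposition}

\begin{proof}
For such a pair, \eqref{star} gives $u^*\theta=0$ and
\begin{equation}\label{eq:vertical}
\theta(\al^r)=l(\al)\circ t .
\end{equation}
So $\theta$ is already surjective on $\ker ds$. It follows that $\cH=\ker\theta$
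is a subbundle containing $TM$, that $\cH\cap A=\g$, and that $ds:\cH\to TM$ is
a submersion. By multiplicativity $\cH$ is closed under products. It is closed
under inverses because $0=\theta(X\cdot X^{-1})=\theta(X)+g\cdot\theta(X^{-1})$
for $X\in T_g\G$.

Conversely, let $\cH$ be given. By the observations before the proposition,
there is exactly one $\theta$ with kernel $\cH$ satisfying \eqref{eq:vertical}.
We must show that exactly one action makes it multiplicative. Let $(X,Y)$ be
tangent to $\G_2$ at $(g,h)$, and write $X=X'+v$ with $X'\in\cH$ and
$v\in\ker ds$. If $Y\in\cH$, then
\[
\theta(X\cdot Y)=\theta(X'\cdot Y)+\theta(v\cdot 0_h)=\theta(v)=\theta(X).
\]
So the bundle map $(X,Y)\mapsto\theta(X\cdot Y)-\theta(X)$ factors through the
surjection $(X,Y)\mapsto\theta(Y)$. That is,
\[
\theta(X\cdot Y)=\theta(X)+a(g,h)\,\theta(Y)
\]
for unique linear maps $a(g,h):E_{s(g)}\to E_{t(g)}$, smooth in $(g,h)$. For
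composable vectors $X,Y,Z$ at $g,h,h'$, associativity gives
\[
a(g,h)\,\theta(Y)+a(gh,h')\,\theta(Z)
=a(g,hh')\big(\theta(Y)+a(h,h')\,\theta(Z)\big).
\]
Taking $Z=0$ and $Y\in\ker ds$ shows that $a(g,h)=a(g,hh')$, so $a(g,h)=a(g)$
depends only on $g$. What remains of the identity is $a(gh)=a(g)a(h)$. Taking
$X\in TM$ gives $a(1_x)=\mathrm{id}$. Thus $a$ is the required action.
\end{proof}

\subsection{Relative Spencer operators}

\begin{definition}
A \textbf{Spencer operator relative to $l:A\to A/\g$} is an $\mathbb{R}$-linear
map $D:\Gamma(A)\to\Omega^1(M,E)$ with three properties. It satisfies
\eqref{S0}. The right hand side of
\begin{equation}\label{eq:nabla}
\nabla_\al\,l(\be):=D(\al)(\rho(\be))+l([\al,\be])
\end{equation}
vanishes for $\be\in\Gamma(\g)$, so that $\nabla$ is well defined. And
\eqref{S1} holds, with $L_\al$ built from this $\nabla$.
\end{definition}

\begin{lemma}\label{lem:relative}
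A Spencer operator relative to $l$ is the same as a representation of $A$ on $E$
together with an $E$-valued $1$-Spencer operator of the form $(D,l)$.
\end{lemma}

\begin{proof}
For $k=1$, \eqref{S3} is empty and \eqref{S2} is \eqref{eq:nabla}. So we only
have to check that \eqref{eq:nabla} defines a representation. It is an
$A$-connection, by \eqref{S0} and the Leibniz rule of $A$. Expanding with
\eqref{eq:nabla} and using the Jacobi identity, we get for $\gamma\in\Gamma(A)$
\[
\big(\nabla_\al\nabla_\be-\nabla_\be\nabla_\al-\nabla_{[\al,\be]}\big)l(\gamma)
=\big(L_\al D(\be)-L_\be D(\al)-D([\al,\be])\big)(\rho(\gamma))=0 .
\qedhere
\]
\end{proof}

Since the action on $E$ is not given in Theorem~\ref{t2}, we need one classical
fact. If $\G$ is $s$-simply connected, then every representation of $A$ on a
vector bundle is induced by a unique representation of $\G$ on that bundle. This
is Lie's second theorem \cite[Section~6.3]{MM} with target the general linear
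groupoid of the bundle.

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $\g$. By the fact just recalled and Theorem~\ref{t1}, differentiation is a
bijection from the pairs of proposition~\ref{prop:dual} to the pairs of
lemma~\ref{lem:relative}. This is the required correspondence.

For the formula, note that $\omega(\tilde X)=0$. By \eqref{eq:Dl},
\[
D(\al)(X)=(L_{\al^r}\omega)(\tilde X)\big|_M
=\omega([\tilde X,\al^r])\big|_M .
\]
As $\tilde X$ is $s$-projectable, the bracket lies in $\ker ds$, and
$\omega|_A=l$ is reduction modulo $\g$.

Finally, $\cH^s$ is spanned by the $\be^r$ with $\be\in\Gamma(\g)$. It is
therefore involutive if and only if $\Gamma(\g)$ is closed under the bracket.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} C.~Arias Abad and M.~Crainic,
\emph{The Weil algebra and the Van Est isomorphism},
Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), 927--970.

\bibitem{BC} H.~Bursztyn and A.~Cabrera,
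\emph{Multiplicative forms at the infinitesimal level},
Math. Ann. \textbf{353} (2012), 663--705.

\bibitem{BCWZ} H.~Bursztyn, M.~Crainic, A.~Weinstein and C.~Zhu,
\emph{Integration of twisted Dirac brackets},
Duke Math. J. \textbf{123} (2004), 549--607.

\bibitem{BD} H.~Bursztyn and T.~Drummond,
\emph{Lie theory of multiplicative tensors},
Math. Ann. \textbf{375} (2019), 1489--1554; arXiv:1705.08579.

\bibitem{CD} A.~Cabrera and T.~Drummond,
\emph{Van Est isomorphism for homogeneous cochains},
Pacific J. Math. \textbf{287} (2017), 297--336.

\bibitem{CMS} A.~Cabrera, I.~M\u{a}rcu\c{t} and M.~A.~Salazar,
\emph{Local formulas for multiplicative forms}, arXiv:1809.01546.

\bibitem{Crainic} M.~Crainic,
\emph{Differentiable and algebroid cohomology, Van Est isomorphisms, and
characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), 681--721.

\bibitem{CSS} M.~Crainic, M.~A.~Salazar and I.~Struchiner,
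\emph{Multiplicative forms and Spencer operators},
Math. Z. \textbf{279} (2015), 939--979.

\bibitem{DE} T.~Drummond and L.~Egea,
\emph{Differential forms with values in VB-groupoids}, arXiv:1804.05289.

\bibitem{FZ} R.~L.~Fernandes and Y.~Zhang,
\emph{Local and global integrability of Lie brackets}, arXiv:2104.07756.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken,
\emph{On the Van Est homomorphism for Lie groupoids},
Enseign. Math. \textbf{61} (2015), 93--137.

\bibitem{MM} I.~Moerdijk and J.~Mr\v{c}un,
\emph{Introduction to foliations and Lie groupoids},
Cambridge University Press, 2003.

\bibitem{Salazar} M.~A.~Salazar,
\emph{Pfaffian groupoids}, Ph.D. thesis, Utrecht University, 2013;
arXiv:1306.1164.

\end{thebibliography}

\end{document}
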